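\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\Mat}{\mathrm M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the Compatibility Degree of Random Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much white noise makes independent Haar random quantum
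measurements jointly measurable in large dimension. For $g$ projective
measurements with $k$ outcomes, the compatibility degree converges almost
surely, and its limit is asymptotic to $1/g+2/\sqrt{g(k-1)}$ as $gk\to\infty$.
This is a special case of a formula for all induced random measurements.
For two dichotomic induced measurements we find the limit exactly.
We also prove the Laguerre lower bound for selected sums of projective
measurements of arbitrary rank, which Designolle and Farkas left open.
The main step is the construction of a joint measurement in a corner algebra,
where the effects can be approximated in norm by freely independent elements.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Quantum measurements cannot in general be performed together, but any finite
family of them can once enough noise is added; see \cite{HMZ} for a survey.
A \emph{measurement} with $k$ outcomes on $\C^d$ is a tuple
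$(M_a)_{a\in\Z_k}$ of positive semidefinite matrices, called effects, with sum
$I_d$. Measurements $M^1,\dots,M^g$ are \emph{compatible} if they are the
marginals of one measurement with outcome set $\Z_k^g$. Their
\emph{compatibility degree} is
\begin{equation}\label{eq:degree}
\tau(M^1,\dots,M^g):=\sup\Bigl\{t\ge0:\
\bigl(tM^x_a+\tfrac{1-t}{k}I_d\bigr)_{a\in\Z_k},\ 1\le x\le g,
\text{ are compatible}\Bigr\}.
\end{equation}
We allow $t>1$, so the usual degree is $\min\{1,\tau\}$. One always has
$\tau\ge1/g$, and $\tau\ge1/\sqrt g$ when $k=2$ \cite{BN}. Further universal
bounds can be found in \cite{Des,DF}.

Heinosaari, Jivulescu and Nechita \cite{HJN} asked when independent random
measurements are compatible, and compared several criteria on this problem.
Bluhm, Lancien and Nechita \cite{BLN} studied their compatibility degree. For
$g\le3d$ Haar random dichotomic projective measurements they located it, with
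high probability, between $1/\sqrt g$ and $31/\sqrt g$. They found the limit
$1/\sqrt2$ for two such measurements and $1/2$ for two random bases, and they
estimated the degree of induced random measurements up to constants in a
certain regime. Their upper bounds come from incompatibility witnesses.
Matching lower bounds require joint measurements adapted to the random model.
We construct them here. Throughout, $g,k\ge2$.

\begin{theorem}\label{thm:projective}
Let $M^1,\dots,M^g$ be independent Haar random projective measurements on
$\C^{kn}$, each consisting of $k$ projections of rank $n$. As $n\to\infty$,
their compatibility degree converges almost surely to a constant. As
$gk\to\infty$, this constant equals
\[
(1+o(1))\Bigl(\frac1g+\frac{2}{\sqrt{g(k-1)}}\Bigr).
\]
\end{theorem}

\begin{remark}
For $k=2$ the answer is $(2+o(1))/\sqrt g$. Anticommuting observables have
degree $1/\sqrt g$ \cite{BN}, so random dichotomic measurements miss maximal
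incompatibility by an asymptotic factor of exactly $2$. The upper bound in
Theorem~\ref{thm:projective} is what the linear witnesses of \cite{BLN,DSFB}
give. The new assertions are the convergence and the lower bound.
\end{remark}

Our result covers the whole family of \emph{induced} random measurements of
\cite{HJN}. Let $E_a$, $a\in\Z_k$, be the diagonal matrix units of
$\Mat_k(\C)$, let $V_1,\dots,V_g\colon\C^d\to\C^k\otimes\C^n$ be independent
Haar isometries, and put
\begin{equation}\label{eq:model}
M^x_a:=V_x^*(E_a\otimes I_n)V_x .
\end{equation}
We let $n\to\infty$ with $kn/d\to\lambda\in[1,\infty)$. For $\lambda=1$ we take
$d=kn$, which is the projective case. The eigenvalue distribution of
$kM^x_a-I_d$ tends to a centered Wachter law $\nu_{k,\lambda}$, described in
Section~\ref{sec:corner}. Define
\begin{align}
t_*(g,k,\lambda)&:=\max\Bigl\{t\ge0:\ 1+tu\ge0\text{ on }
\operatorname{supp}\nu_{k,\lambda},\
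\int\sqrt{1+tu}\,d\nu_{k,\lambda}(u)\ge\sqrt{1-\tfrac1g}\Bigr\},
\label{eq:tstar}\\
t_0(g,k,\lambda)&:=\frac1g+2\sqrt{\frac{\lambda}{g(k-1)}}. \notag
\end{align}

\begin{theorem}\label{thm:main}
The measurements \eqref{eq:model} have the following properties.
\begin{enumerate}[\rm(1)]
\item\label{item1} For all $g,k,\lambda$, their compatibility degree converges
almost surely to a constant $\tau(g,k,\lambda)$, and
\[
1/g\le\tau(g,k,\lambda)\le t_*(g,k,\lambda)\le t_0(g,k,\lambda).
\]
\item\label{item2} As $gk\to\infty$, we have
$\tau(g,k,\lambda)/t_*(g,k,\lambda)\to1$, uniformly in $\lambda\ge1$.
\item\label{item3} As $g\to\infty$, we have
$\tau(g,k,\lambda)/t_0(g,k,\lambda)\to1$, uniformly in $k\ge2$ and
$\lambda\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:projective} is the case $\lambda=1$. It follows from
\eqref{item3} when $g\to\infty$, and from \eqref{item1} when $g$ is bounded and
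$k\to\infty$.
\end{remark}

\begin{remark}
Part \eqref{item3} also gives the threshold without noise. Fix
$\varepsilon>0$ and let $g$ be large enough. Then, almost surely for large $n$,
the measurements \eqref{eq:model} are compatible if
$\lambda\ge(1+\varepsilon)g(k-1)/4$ and incompatible if
$\lambda\le(1-\varepsilon)g(k-1)/4$. In all these statements the dimension
tends to infinity first. We do not treat $g$ or $k$ comparable with $d$.
\end{remark}

Section~\ref{sec:basics} states the facts from free probability that we use.
In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}. In
Section~\ref{sec:two} we show that $\tau(2,2,\lambda)=\lambda/\sqrt{4\lambda-2}$.
Section~\ref{sec:laguerre}, which can be read on its own, concerns arbitrary
projective measurements and answers a question of Designolle and Farkas
\cite{DF}.

\section{Tools from free probability}\label{sec:basics}
Our general reference is \cite{NS}. A tracial $W^*$-probability space
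$(\A,\varphi)$ is a von Neumann algebra with a faithful normal tracial state.
We write $\|y\|_2=\varphi(y^*y)^{1/2}$, and $E_\B$ for the trace preserving
conditional expectation onto a von Neumann subalgebra $\B$. Since traces are
faithful, families with the same joint distribution generate isomorphic
$C^*$-algebras and von Neumann algebras.

Suppose that $\A$ is generated by free subalgebras $\A_i$. A \emph{reduced
word} of length $l$ is a product $y_1\cdots y_l$ of centered letters
$y_j\in\A_{i_j}$ with $i_j\ne i_{j+1}$. With $H_i=L^2(\A_i)\ominus\C1$,
sending words to tensors identifies
\begin{equation}\label{eq:L2}
L^2(\A)=\C1\oplus\bigoplus_{l\ge1}\ \bigoplus_{i_1\ne i_2,\dots,i_{l-1}\ne i_l}
H_{i_1}\otimes\cdots\otimes H_{i_l}.
\end{equation}

On the full Fock space over a Hilbert space $H$, let $\ell(h)$ be the left
creation operator and $s(h)=\ell(h)+\ell(h)^*$. For orthogonal vectors $h_j$
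the operators $s(h_j)$ are free semicircular elements of variances
$\|h_j\|^2$, and the vacuum state is a faithful trace on the von Neumann
algebra that they generate.

The Marchenko-Pastur law $\MP(\theta)$ has all free cumulants equal to
$\theta$. Its support is $[(\sqrt\theta-1)^2,(\sqrt\theta+1)^2]$, together with
$0$ if $\theta<1$. We need four further results.

\begin{enumerate}[\rm(F1)]
\item \emph{Free compression} \cite[Theorem~14.10]{NS}. Let $p$ be a projection
of trace $1/\lambda$ that is free from $\{y_1,\dots,y_r\}$. The free cumulant
$\kappa_r(py_1p,\dots,py_rp)$ in $(p\A p,\lambda\varphi)$ equals
$\lambda^{1-r}\kappa_r(y_1,\dots,y_r)$.

\item \emph{Two projections} \cite[Example~3.6.7]{VDN}. Let $p,P$ be free
projections of traces $c,e$. The spectrum of $pPp$ in $p\A p$ is contained in
the union of the interval with endpoints
$\bigl(\sqrt{c(1-e)}\pm\sqrt{e(1-c)}\bigr)^2$, the point $0$ if $c>e$, and the
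point $1$ if $c+e>1$. It equals this union when $0<c,e<1$.

\item \emph{Strong convergence} \cite[Theorem~1.4]{CM}. A tuple of matrices
converges strongly if the normalized trace and the norm of every
$*$-polynomial in it converge to those of the limit. If a deterministic tuple
converges strongly, then so does, almost surely, its union with independent
Haar unitary matrices. The latter converge to free Haar unitaries that are
free from the rest.

\item \emph{Haagerup multipliers.} Let $\A$ be generated by finitely many free
finite-dimensional subalgebras. For $0<s<1$, multiplying the reduced words of
length $l$ by $s^l$ defines a normal trace preserving unital completely
positive map $\Phi_s$ on $\A$ \cite{BD}. There is a constant $C$ with
$\|y\|\le C(l+1)\|y\|_2$ for all $l$ and all $y$ in the span of the reduced
words of length $l$. This is the scalar case of the Khintchine inequality of
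\cite{RX}, since all norms on the factors are equivalent. Both statements go
back to Haagerup \cite{Haa} for free groups.
\end{enumerate}

\section{Proof of the main theorem}\label{sec:proof}
It is convenient to rescale the effects. We write $\E$ for the uniform average
over a finite set. A \emph{density} on a finite set $\Omega$ is a function
$\rho$ from $\Omega$ to the self-adjoint part of $\A$ with $\E\rho=1$.
Densities $\rho^1,\dots,\rho^g$ are \emph{compatible} if they have a
\emph{parent}, that is, a function $\Gamma\colon\Omega^g\to\A_+$ with
\[
\E[\Gamma\mid a_x]=\rho^x(a_x),\qquad 1\le x\le g.
\]
Here $\E[\,\cdot\mid a_x]$ averages over all coordinates except the $x$th. A
measurement $M$ corresponds to the density $a\mapsto kM_a$.

Put $\rho_s:=1+s(\rho-1)$. If the $\rho^x$ are compatible, then so are the
$\rho^x_s$ for $0\le s\le1$. Applying a conditional expectation to $\Gamma$
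shows that compatibility in a tracial $W^*$-probability space depends only on
the joint distribution of the densities.

\subsection{The model in a corner algebra}\label{sec:corner}
Let $\CC$ be the tracial free product of the algebra generated by a projection
$p$ of trace $1/\lambda$ and of $g$ copies of $\C^k$, whose minimal projections
$P^x_a$ have trace $1/k$. In the corner $\CC_p=p\CC p$, with its unit denoted
by $1$ and its normalized trace by $\varphi$, define
\[
z^x_a:=k\,pP^x_ap-1,\qquad
\sigma^2:=\frac{k-1}{\lambda},\qquad \beta:=\frac{k-2}{\lambda}.
\]
We write $z$ for any one of the $z^x_a$. Its law is $\nu_{k,\lambda}$. We
\emph{define} $\tau(g,k,\lambda)$ as the supremum of those $t\ge0$ for which
the densities $1+tz^1,\dots,1+tz^g$ on $\Z_k$ are compatible in $\CC_p$.

\begin{lemma}\label{lem:z}
The tuples $z^x=(z^x_a)_a$ are free and identically distributed, and their law
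is invariant under permutations of $\Z_k$. Moreover:
\begin{enumerate}[\rm(a)]
\item $\varphi(z)=0$, $\varphi(z^2)=\sigma^2$, and
$\varphi(z^x_az^x_b)=-\sigma^2/(k-1)$ for $a\ne b$;
\item the average of $m$ free copies of $z^1$ has the law of $z^1$ with
$\lambda$ replaced by $m\lambda$;
\item $-\min\{1,2\sigma\}\le z\le\sigma^2+2\sigma$;
\item $\|z^2-\beta z\|_2\le\sqrt2\,\sigma^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion and (b) follow from (F1). So do the formulas
\[
\kappa_1(z)=0,\qquad\kappa_2(z)=\sigma^2,\qquad\kappa_3(z)=\beta\sigma^2,
\qquad\kappa_4(z)=\beta^2\sigma^2-\sigma^4/\lambda .
\]
They give $\|z^2-\beta z\|_2^2=(2-1/\lambda)\sigma^4$, which proves (d).
Together with $\sum_az^x_a=0$ they prove (a).

By (F2), the spectrum of $z$ lies in the interval with endpoints
$\beta\pm2\sigma\sqrt{1-1/\lambda}$, apart from possible points $-1$ and $k-1$.
Either point can occur only if $\lambda<k$, and then $2\sigma>1$. The point
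$k-1$ requires $1-1/\lambda<1/k$, and then $k-1-\sigma^2<1$. Since also
$z\ge-1$, this proves (c).
\end{proof}

When $k$ is large, the effects of a \emph{single} measurement are almost free.
To see this we use the corner model of Ejsmont, Hasebe and
H\k{e}\'cka-J\k{e}draszczyk \cite[proof of Theorem~4.3]{EHH}. It states that if
$\lambda>1$, the elements $W_a$, $a\in\Z_k$, are free with law
$\MP(\lambda/k)$, and $W=\sum_aW_a$, then
\begin{equation}\label{eq:lukacs}
\bigl(W^{-1/2}W_aW^{-1/2}\bigr)_{a}\quad\text{and}\quad(pP^1_ap)_a
\quad\text{have the same joint distribution.}
\end{equation}
The matrix counterpart is the equivalence of the Wishart and Haar models in
\cite{HJN}.

\begin{proposition}\label{prop:MP}
Let $\theta_0>0$, and assume that $\theta:=\lambda/k\ge\theta_0$ and
$\lambda\ge25$. Let $(W^x_a)_{x,a}$ be a free family with laws $\MP(\theta)$.
Then $(z^x_a)_{x,a}$ can be realized in the algebra of this family so that
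\[
\bigl\|1+z^x_a-W^x_a/\theta\bigr\|\le C\lambda^{-1/2},
\]
where $C$ depends only on $\theta_0$.
\end{proposition}
\begin{proof}
Put $D_x=\lambda^{-1}\sum_aW^x_a$. By \eqref{eq:lukacs} and Lemma~\ref{lem:z}
we may take $1+z^x_a=D_x^{-1/2}(W^x_a/\theta)D_x^{-1/2}$. As $\lambda D_x$ has
law $\MP(\lambda)$, we have $\|D_x-1\|\le2\lambda^{-1/2}+\lambda^{-1}<1/2$.
It remains to note that $\|W^x_a/\theta\|\le(1+\theta_0^{-1/2})^2$.
\end{proof}

\subsection{Auxiliary facts}
We first show that an approximate parent can be corrected by adding a little
noise.

\begin{lemma}\label{lem:repair}
Let $\rho^1,\dots,\rho^g$ be densities, and let $\Gamma\colon\Omega^g\to\A_+$
satisfy $\|\E[\Gamma\mid a_x]-\rho^x(a_x)\|\le\delta$ for all $x$ and $a_x$.
Then $\rho^1_s,\dots,\rho^g_s$ are compatible for $s=1/(1+2g\delta)$.
\end{lemma}
\begin{proof}
Put $D_x(a_x)=\E[\Gamma\mid a_x]-\rho^x(a_x)$. All these functions have the
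same mean $D=\E\Gamma-1$. The function
$\Gamma-\sum_xD_x+(g-1)D+2g\delta$ is positive and has marginals
$\rho^x+2g\delta$. Multiplying it by $s$ gives a parent.
\end{proof}

The next inequality will be our witness. It is a form of the estimate behind
the norm formulas of Akemann and Ostrand \cite{AO} and Lehner \cite{Leh}.

\begin{lemma}\label{lem:witness}
Let $K_1,\dots,K_g$ be free, positive and invertible, with $\varphi(K_x)=1$.
Then $\sum_x(1-K_x^{-1})\le1$.
\end{lemma}
\begin{proof}
Let $\A_x$ be generated by $K_x$. In \eqref{eq:L2}, let $Q_x$ project onto the
words that begin in $\A_x$. Given a vector $\zeta$, put
$\zeta_0=(1-Q_x)\zeta$. Since $(K_x-1)\zeta_0$ lies in the range of $Q_x$, we
have $\langle K_x\zeta_0,\zeta_0\rangle=\|\zeta_0\|^2$. By the Cauchy-Schwarz
inequality,
\[
\|\zeta_0\|^4=|\langle\zeta,\zeta_0\rangle|^2
\le\langle K_x^{-1}\zeta,\zeta\rangle\,\|\zeta_0\|^2 .
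\]
Hence $1-K_x^{-1}\le Q_x$, and the $Q_x$ are mutually orthogonal.
\end{proof}

We also use a simple case of the inequalities of Voiculescu \cite{Voi} and
Junge \cite{Jun}.

\begin{lemma}\label{lem:sum}
Let $\B,\A_1,\dots,\A_L$ be free von Neumann subalgebras, and let
$X_l\in\B\vee\A_l$ satisfy $E_\B(X_l)=0$. Then
$\|\sum_lX_l\|\le2\sqrt L\max_l\|X_l\|$.
\end{lemma}
\begin{proof}
Let $Q_l$ project onto the reduced words whose first letter outside $\B$
belongs to $\A_l$. These projections are mutually orthogonal. The range of
$1-Q_l$ is spanned by products $bw$, where $b\in\B$ and $w$ is $1$ or a reduced
word beginning in some $\A_j$, $j\ne l$. The element $X_lb$ lies in
$\B\vee\A_l$ and is orthogonal to $\B$, so $X_lbw$ is in the range of $Q_l$.
Therefore $X_l=Q_lX_l+(1-Q_l)X_lQ_l$. Summed over $l$, each of these two terms
has norm at most $\sqrt L\max_l\|X_l\|$.
\end{proof}

Call a compactly supported probability measure $\mu$ on $[0,\infty)$
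\emph{$g$-admissible} if it has mean one and
\[
F:=\Bigl(\int\sqrt u\,d\mu(u)\Bigr)^2\ge1-\frac1g .
\]
For such $\mu$ and an integer $N\ge1$, put
\[
q=(g-1)(F^{-1}-1)\in[0,1],\qquad S=1+q+\dots+q^{N-1},\qquad c=S/F+q^N .
\]
For arbitrary self-adjoint operators $X_1,\dots,X_g$, with positive parts
$(X_x)_+$, define
\begin{equation}\label{eq:f}
h_x=\sqrt{(X_x)_+/F}-1,\qquad
\xi=1+\sum_{l=1}^N\ \sum_{x_1\ne x_2,\dots,x_{l-1}\ne x_l}
h_{x_1}\cdots h_{x_l},\qquad
f(X_1,\dots,X_g)=\frac{\xi\xi^*}{c}.
\end{equation}
Alternating series of this kind occur in free products of positive definite
functions \cite{Boz} and in subordination for free convolution \cite{Bia}.

\begin{lemma}\label{lem:words}
Let $r_1,\dots,r_g$ be free with a common $g$-admissible law $\mu$, and let
$\A_x$ be generated by $r_x$. With $\varepsilon_N=q^N/c\le1/N$,
\[
E_{\A_x}\bigl(f(r_1,\dots,r_g)\bigr)=(1-\varepsilon_N)r_x+\varepsilon_N,
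\qquad1\le x\le g .
\]
\end{lemma}
\begin{proof}
The $h_x$ are centered with variance $F^{-1}-1$, so the words in $\xi$ are
reduced and mutually orthogonal. Let $\eta_j$ be the sum of those of length at
most $j$ that do not begin with $h_x$, including the word $1$. Then
$\xi=\eta_N+h_x\eta_{N-1}$.

For centered $y\in\A_x$ we have $y\eta_i\perp\eta_j$. Hence
\[
E_{\A_x}(\eta_i\eta_j^*)=\varphi(\eta_i\eta_j^*)=1+q+\dots+q^{\min\{i,j\}} .
\]
It follows that $E_{\A_x}(\xi\xi^*)=S(1+h_x)^2+q^N=Sr_x/F+q^N$. Finally,
$c\ge S\ge Nq^N$.
\end{proof}

A parent must have the right averages over outcomes, whereas
Lemma~\ref{lem:words} gives the right conditional expectations. The two nearly
agree when different outcomes carry nearly free operators. We say that a finite
self-adjoint family $(X_i)$ is \emph{$(\mu,\delta)$-free} if there are
\begin{itemize}
\item a faithful unital representation $\pi$, on a Hilbert space $\mathcal K$,
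of the unital $C^*$-algebra generated by the $X_i$,
\item free elements $r_i$ with law $\mu$ in a tracial $W^*$-probability space
acting on a Hilbert space $\mathcal H$, and
\item an isometry $J\colon\mathcal K\to\mathcal H$ with
$\|r_iJ-J\pi(X_i)\|\le\delta$ for all $i$.
\end{itemize}

\begin{proposition}\label{prop:transfer}
Given $g\ge2$, $R\ge1$ and $0<\varepsilon<1$, there are $L\ge1$ and $\delta>0$
with the following property. Let $\rho^1,\dots,\rho^g$ be densities on a finite
abelian group $\Omega$, let $\omega_1,\dots,\omega_L\in\Omega$, and let $\mu$
be a $g$-admissible measure on $[0,R]$. Suppose that the family
\[
\bigl(\rho^x(a_x+\omega_l)\bigr)_{1\le x\le g,\ 1\le l\le L}
\]
is $(\mu,\delta)$-free for every $a\in\Omega^g$. Then
$\rho^1_{1-\varepsilon},\dots,\rho^g_{1-\varepsilon}$ are compatible.
\end{proposition}
\begin{proof}
Choose $N$ with $R/N\le\varepsilon/(6g)$, and let $f$ be as in \eqref{eq:f}.
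Since $1/2\le F\le1$ and $c\ge1$, the function $f$ is a polynomial in the
$\sqrt{(X_x)_+}$ whose degree and coefficients are bounded in terms of $g$ and
$N$. In particular $0\le f\le B$ on arguments of norm at most $R+1$, where $B$
does not depend on $\mu$. Choose $L$ with $2B/\sqrt L\le\varepsilon/(6g)$, and
set
\[
\Gamma(a):=f\bigl(\rho^1(a_1),\dots,\rho^g(a_g)\bigr)\ge0 .
\]

Fix $a$, and let $(r^x_l)$, $\pi$ and $J$ be given by the hypothesis. Let $\B$
be generated by $r^1_1$, and $\A_l$ by $r^2_l,\dots,r^g_l$. By
Lemma~\ref{lem:words}, the elements
\[
X_l=f(r^1_1,r^2_l,\dots,r^g_l)-(1-\varepsilon_N)r^1_1-\varepsilon_N
\]
satisfy $E_\B(X_l)=0$ and $\|X_l\|\le B$. Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:freeaverage}
\Bigl\|\frac1L\sum_{l=1}^Lf(r^1_1,r^2_l,\dots,r^g_l)-r^1_1\Bigr\|
\le\frac{2B}{\sqrt L}+\frac RN\le\frac{\varepsilon}{3g}.
\end{equation}

We now transfer this bound to the densities. If $\|rJ-J\pi(X)\|\le\delta\le1$
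and $\|r\|\le R$, then $\|X\|\le R+1$ and
$\|r^jJ-J\pi(X)^j\|\le j(R+1)^{j-1}\delta$. By the Weierstrass theorem, $J$
intertwines $\sqrt{r}$ and $\pi(\sqrt{X_+})$ up to an error that tends to $0$
with $\delta$, at a rate depending only on $R$. The same then holds for the
values of $f$, at a rate depending only on $g,R,N$. As $J$ and $\pi$ are
isometric, \eqref{eq:freeaverage} implies, for $\delta$ small enough,
\[
\Bigl\|\frac1L\sum_{l=1}^L
\Gamma(a_1+\omega_1,a_2+\omega_l,\dots,a_g+\omega_l)-\rho^1(a_1+\omega_1)\Bigr\|
\le\frac{\varepsilon}{2g}.
\]

Average this over $a_2,\dots,a_g$. By translation invariance we obtain
$\|\E[\Gamma\mid a_1]-\rho^1(a_1)\|\le\varepsilon/(2g)$ for every $a_1$. The
other marginals are treated in the same way. Lemma~\ref{lem:repair} applies
with $s=1/(1+\varepsilon)\ge1-\varepsilon$.
\end{proof}

The last lemma compares the two quantities in Theorem~\ref{thm:main}. Note that
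$t_0=1/g+2/(\sigma\sqrt g)$, and that the law of $1+t_*z$ is $g$-admissible.

\begin{lemma}\label{lem:compare}
We always have $t_*\le t_0$. There is an absolute constant $C_0$ such that
$t_*\ge t_0/(1+C_0/\sqrt g)$ for all $g\ge25$, $k\ge2$ and $\lambda\ge1$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:words} to $r_x=1+t_*z^x_0$, and put
$\bar z=g^{-1}\sum_xz^x_0$. Lemma~\ref{lem:z}(b),(c) gives
$\bar z\le\sigma^2/g+2\sigma/\sqrt g=t_0\sigma^2$. Since $f(r_1,\dots,r_g)$ is
positive with trace one,
\[
(1-\varepsilon_N)t_*\sigma^2=\varphi\bigl(f(r_1,\dots,r_g)\,\bar z\bigr)
\le t_0\sigma^2 .
\]
Letting $N\to\infty$ proves the first claim.

Now let $g\ge25$. Then $t_0\min\{1,2\sigma\}\le1/g+4/\sqrt g<1$, so
$1+t_0z\ge0$. Put $b=t_0\beta$, $v=t_0\sigma$ and $\gamma=1/(1+\sqrt{1+b})$.
For $y\ge-1$, the identity $\sqrt{1+y}-1=y/(1+\sqrt{1+y})$ gives
\[
\bigl|\sqrt{1+y}-1-\gamma y\bigr|\le\frac{\gamma\,|y(y-b)|}{\sqrt{1+b}}
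\le2\gamma^2|y(y-b)| .
\]
Taking $y=t_0z$ and using Lemma~\ref{lem:z}(d), we get
\begin{equation}\label{eq:hellinger}
\bigl\|\sqrt{1+t_0z}-1\bigr\|_2\le\gamma v+2\sqrt2\,(\gamma v)^2 .
\end{equation}

Let $b_0=t_0\sigma^2$. Then $1+b_0=(1+\sigma/\sqrt g)^2$, so
$v=(1+\sqrt{1+b_0})/\sqrt g$. Also $0\le b_0-b=t_0/\lambda\le3/\sqrt g$, because
$\lambda\sigma\ge1$. Hence $\gamma v\le g^{-1/2}(1+g^{-1/2})$. By
\eqref{eq:hellinger}, the function
\[
H(t):=\bigl\|\sqrt{1+tz}-1\bigr\|_2^2=2-2\varphi\bigl(\sqrt{1+tz}\bigr)
\]
satisfies $H(t_0)\le(1+C_0/\sqrt g)/g$ for an absolute constant $C_0$. It is
convex and $H(0)=0$, so $H(t)\le1/g$ at $t=t_0/(1+C_0/\sqrt g)$. Since
$1-\varphi(\sqrt{1+tz})^2\le H(t)$, this $t$ belongs to the set in
\eqref{eq:tstar}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We begin with the inequalities and the convergence. The asymptotics are then
proved in three regimes.

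\medskip\noindent
\textbf{The inequalities in \eqref{item1}.}
The function $g^{-1}\sum_x(1+z^x_{a_x})$ is a parent of the densities
$1+z^x/g$. Thus $\tau\ge1/g$.

Let $t<\tau$, and let $\Gamma$ be a parent of $\rho^x=1+tz^x$. Since $1+t'z\ge0$
for some $t'>t$, each $\rho^x(a)$ is positive and invertible. Put
$F=\varphi(\sqrt{1+tz})^2$ and $K^x_a=\sqrt{\rho^x(a)/F}$. By
Lemma~\ref{lem:witness},
\[
1=\E\,\varphi(\Gamma)\ge
\sum_x\E\,\varphi\Bigl(\Gamma(a)\bigl(1-(K^x_{a_x})^{-1}\bigr)\Bigr)=g(1-F).
\]
Hence $t\le t_*$. The inequality $t_*\le t_0$ is in Lemma~\ref{lem:compare}.

\medskip\noindent
\textbf{The convergence in \eqref{item1}.}
Let $p_n$ be a diagonal projection of rank $d$ on $\C^k\otimes\C^n$ that has
rank $\lfloor d/k\rfloor$ or $\lceil d/k\rceil$ in each of the $k$ blocks. The
commuting projections $p_n$ and $E_a\otimes I_n$ converge strongly. We identify
$\C^d$ with the range of $p_n$ and write $V_x$ as the restriction of a Haar
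unitary $U_x$. By (F3), almost surely,
\[
\bigl(p_n,\ U_x^*(E_a\otimes I_n)U_x\bigr)_{x,a}\longrightarrow(p,P^x_a)_{x,a}
\quad\text{strongly}.
\]
We work on this event, and write $\tau_n$ for the degree of the measurements
\eqref{eq:model}.

Suppose that $\tau_n>t$ along a subsequence. The corresponding parents have
norm at most $k^g$. They define a parent in a tracial ultraproduct of the
algebras $\Mat_d(\C)$, whose marginals have the joint distribution of the
densities $1+tz^x$. Therefore $t\le\tau$, and $\limsup\tau_n\le\tau$.

Conversely, let $t<\tau$, and let $\Gamma$ be a parent of $\rho^x=1+tz^x$ in
$\CC_p\subseteq\CC$. By (F4), for each $y\in\CC$ the expansion of $\Phi_s(y)$
by word length converges in norm. So $p\Phi_s(\Gamma(a))p$ is a positive
element of the $C^*$-algebra generated by $p$ and the $P^x_b$. The marginals of
this function are $p\Phi_s(\rho^x)p$. They tend to $\rho^x$ in norm as
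$s\to1$, because the values of $\rho^x$ are combinations of words of length at
most three.

Fix $\delta>0$. Approximating square roots, we obtain polynomials $w(a)$ in $p$
and the $P^x_b$ such that
\[
\bigl\|\E[\,p\,w^*w\,p\mid a_x]-\rho^x(a_x)\bigr\|<\delta
\quad\text{for all }x,a_x .
\]
By strong convergence the same inequalities hold for the matrices when $n$ is
large. Lemma~\ref{lem:repair}, applied in $\Mat_d(\C)$, gives
$\tau_n\ge t/(1+2g\delta)$. Hence $\liminf\tau_n\ge\tau$, and \eqref{item1} is
proved.

\medskip
For \eqref{item2} and \eqref{item3}, take any sequence of triples
$(g,k,\lambda)$ with $gk\to\infty$. After passing to a subsequence, it falls
into one of the next three cases. Since $\tau\le t_*\le t_0$, it is enough to
show $\liminf\tau/t_*\ge1$ in the first case and $\liminf\tau/t_0\ge1$ in the
other two.

\medskip\noindent
\textbf{Case 1: $g$ is fixed and $k\to\infty$.}
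If $\theta=\lambda/k\to0$, then $t_0\to1/g$ and the claim follows from
\eqref{item1}. We may therefore assume $\theta\ge\theta_0>0$. Below, $C$ and
$R$ denote constants that depend only on $\theta_0$.

Put $\rho^x=1+t_*z^x$, and let $\mu$ be the law of $1+t_*z$, which is
$g$-admissible. We have $1/(2\theta)\le\sigma^2\le1/\theta_0$ and
$t_*\sigma\le t_0\sigma\le\sigma+2$. Hence $t_*\le C\sqrt\theta$, and $\mu$ is
supported in $[0,R]$ by Lemma~\ref{lem:z}(c).

Take free elements $\zeta^x_a$, uniformly distributed on $[0,1]$. Obtain
$W^x_a$ and $r^x_a$ by applying to $\zeta^x_a$ the quantile functions of
$\MP(\theta)$ and of $\mu$, respectively. Realize the $z^x_a$ as in
Proposition~\ref{prop:MP}, and put $u^x_a=1+t_*(W^x_a/\theta-1)$. Then
\[
\|\rho^x(a)-u^x_a\|\le Ct_*\lambda^{-1/2}\le Ck^{-1/2}.
\]
By Weyl's inequality, the quantile functions of $\rho^x(a)$ and $u^x_a$ differ
by at most this norm. As $u^x_a$ is its own quantile function applied to
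$\zeta^x_a$, we get $\|r^x_a-u^x_a\|\le Ck^{-1/2}$.

Thus the whole family $(\rho^x(a))_{x,a}$ is $(\mu,2Ck^{-1/2})$-free. Given
$\varepsilon$, Proposition~\ref{prop:transfer} applies for large $k$, with any
distinct $\omega_1,\dots,\omega_L\in\Z_k$. It yields
$\tau\ge(1-\varepsilon)t_*$.

\medskip
In the remaining cases we group the measurements. Let $Gm\ge g$, and consider
$Gm$ free tuples $z^{x,j}$, where $1\le x\le G$ and $1\le j\le m$. Define $G$
densities on $\Omega=\Z_k^m$ by
\begin{equation}\label{eq:group}
\rho^x(a):=1+t\sum_{j=1}^mz^{x,j}_{a(j)} .
\end{equation}
Averaging $\rho^x$ over all coordinates except the $j$th gives $1+tz^{x,j}$.
So if the densities \eqref{eq:group} are compatible, then
$\tau(g,k,\lambda)\ge\tau(Gm,k,\lambda)\ge t$.

\medskip\noindent
\textbf{Case 2: $g\to\infty$ and $k\to\infty$.}
We claim that
\begin{equation}\label{eq:scaling}
\tau(g,k,\lambda)\ge\tau(G,k,m\lambda)/m .
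\end{equation}
Let $mt<\tau(G,k,m\lambda)$ and $\one=(1,\dots,1)\in\Omega$. Fix
$a\in\Omega^G$. By Lemma~\ref{lem:z}, the densities
$b\mapsto\rho^x(a_x+b\one)$ on $\Z_k$ have the joint distribution of the
densities $1+mt\,z^x$ with parameter $m\lambda$. So they have a parent
$\Gamma_a\colon\Z_k^G\to\A_+$.

Let $(a,b)$ be uniform on $\Omega^G\times\Z_k^G$ and put $e_x=a_x+b_x\one$.
Then $e$ is uniform on $\Omega^G$, and $\Gamma(e):=\E[\Gamma_a(b)\mid e]$ is
positive. Since $\E[\Gamma_a(b)\mid a,b_x]=\rho^x(e_x)$, the function $\Gamma$
is a parent of \eqref{eq:group}. This proves \eqref{eq:scaling}.

Now fix $G\ge25$ and take $m=\lceil g/G\rceil$. We have
\[
t_0(G,k,m\lambda)/m=t_0(Gm,k,\lambda)\ge\frac{g}{Gm}\,t_0(g,k,\lambda).
\]
By \eqref{eq:scaling}, Case~1 and Lemma~\ref{lem:compare}, it follows that
$\liminf\tau/t_0\ge1/(1+C_0/\sqrt G)$. Let $G\to\infty$.

\medskip\noindent
\textbf{Case 3: $g\to\infty$ and $k$ is fixed.}
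Fix $0<\varepsilon<1$. Let $\mu$ be the semicircle law with mean one and
variance $v=4(1-\varepsilon)/G$. We have
$(\int\sqrt u\,d\mu)^2=1-v/4+O(v^2)$. So we can fix $G$ so large that $\mu$ is
$G$-admissible and supported in $[0,2]$. Let $L$ and $\delta$ be given by
Proposition~\ref{prop:transfer} for $G$, $R=2$ and $\varepsilon$.

Let $m$ be the least multiple of $k^L$ with $Gm\ge g$, and take
$t=\sigma^{-1}\sqrt{v/m}$ in \eqref{eq:group}. Choose
$\omega_1,\dots,\omega_L\in\Omega$ so that $(\omega_1(j),\dots,\omega_L(j))$
takes each value in $\Z_k^L$ equally often. Fix $a\in\Omega^G$ and put
\[
y^x_l:=\rho^x(a_x+\omega_l)-1 .
\]
For $l\ne l'$, the strings $\omega_l$ and $\omega_{l'}$ agree in exactly $m/k$
places. By Lemma~\ref{lem:z}(a), the $y^x_l$ are therefore mutually orthogonal,
and $\|y^x_l\|_2^2=v$.

For $i=(x,j)$, let $\A_i$ be generated by $z^{x,j}$. Let $J$ be the inclusion
of the space \eqref{eq:L2} in the full Fock space over $\bigoplus_iH_i$. The
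operators $r^x_l=1+s(y^x_l)$ are free with law $\mu$. For a centered
self-adjoint $y_i\in\A_i$, the operator $s(y_i)J-Jy_i$ vanishes on the words
that do not begin in $H_i$. On the other words it acts by
\[
h\otimes w\longmapsto y_i\otimes h\otimes w-
\bigl(y_ih-\varphi(y_ih)\bigr)\otimes w .
\]
So it has norm at most $2\|y_i\|$, and for different $i$ these operators have
orthogonal supports and orthogonal ranges. Using Lemma~\ref{lem:z}(c) and
$\sigma\le\sqrt k$, we conclude that
\[
\bigl\|r^x_lJ-J\rho^x(a_x+\omega_l)\bigr\|\le2t\|z\|
\le2(\sqrt k+2)\sqrt{v/m}.
\]
This is less than $\delta$ for large $g$. Proposition~\ref{prop:transfer} now
gives
\[
\tau(g,k,\lambda)\ge(1-\varepsilon)t
=(1-\varepsilon)^{3/2}\frac{2}{\sigma\sqrt{Gm}} .
\]
Since $Gm/g\to1$ and $\sigma$ is bounded, the right side is asymptotic to
$(1-\varepsilon)^{3/2}t_0$. Letting $\varepsilon\to0$ completes the proof of
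Theorem~\ref{thm:main}. \qed

\begin{example}[Uniformly random measurements]
For $n=d$, the model \eqref{eq:model} is the normalized Lebesgue measure on the
set of all measurements \cite{HJN}. Here $\lambda=k$, and $-1$ belongs to the
spectrum of $z$ by (F2), so $t_*\le1$. By Proposition~\ref{prop:MP}, the law of
$1+z$ tends to $\MP(1)$ as $k\to\infty$, and
\[
\frac23<\Bigl(\int\sqrt u\,d\MP(1)(u)\Bigr)^2=\frac{64}{9\pi^2}<\frac34 .
\]
Thus $\tau(g,k,k)\to1$ for $g\le3$, while $\limsup_k\tau(g,k,k)<1$ for
$g\ge4$. Any fixed amount of noise therefore makes three uniformly random
measurements with sufficiently many outcomes compatible, and this fails for
four. Our method does not decide whether three are compatible with no noise at
all.
\end{example}

\section{Two dichotomic measurements}\label{sec:two}
For fixed $g$ and $k$ we do not have a closed formula for $\tau(g,k,\lambda)$,
except in the smallest case. The value at $\lambda=1$ below was found in
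\cite{BLN}.

\begin{theorem}\label{thm:two}
For every $\lambda\ge1$,
\[
\tau(2,2,\lambda)=\frac{\lambda}{\sqrt{4\lambda-2}} .
\]
In particular, almost surely for large $n$, two induced dichotomic measurements
are compatible if $\lambda>2+\sqrt2$ and incompatible if $\lambda<2+\sqrt2$.
\end{theorem}
\begin{proof}
Let $A,B$ be self-adjoint contractions on $\C^d$. By the theorem of Wolf,
P\'erez-Garc\'ia and Fern\'andez \cite{WPF}, the measurements $(I\pm A)/2$ and
$(I\pm B)/2$ are compatible if and only if they cannot violate the CHSH
inequality. This means that
$\|A\otimes(B_0+B_1)+B\otimes(B_0-B_1)\|\le2$ for all self-adjoint unitary
matrices $B_0,B_1$. Such a pair splits into blocks of size at most two, so the
condition becomes
\[
\max_{\alpha_1^2+\alpha_2^2=1}
\|\alpha_1A\otimes X+\alpha_2B\otimes Z\|\le1,
\]
where $X,Z$ are anticommuting Pauli matrices. This condition itself forces
$\|A\|,\|B\|\le1$. The degree \eqref{eq:degree} is therefore the reciprocal of
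the maximum.

Strong convergence passes to $2\times2$ matrix coefficients, because injective
$*$-homomorphisms are completely isometric. The norms above are also uniformly
Lipschitz in $(\alpha_1,\alpha_2)$. So we may compute the maximum with
$A=p\epsilon_1p$ and $B=p\epsilon_2p$, where $\epsilon_x=2P^x_0-1$.

These elements are free in $\CC_p$ and have symmetric laws. A centered
polynomial in $A\otimes X$ has the form $A'\otimes I+A''\otimes X$, where $A'$
and $A''$ are centered polynomials in $A$, and likewise for $B\otimes Z$.
Hence $A\otimes X$ and $B\otimes Z$ are free, with the laws of $A$ and $B$.
This gives
\[
\tau(2,2,\lambda)^{-1}=\max_{\alpha_1^2+\alpha_2^2=1}\|\alpha_1A+\alpha_2B\| .
\]
By Lemma~\ref{lem:z}(b) and (F2), the value at $\alpha_1=\alpha_2$ is
$\sqrt{4\lambda-2}/\lambda$.

By symmetry, it remains to bound $\alpha_1A+\alpha_2B$ from above when
$\alpha_1,\alpha_2\ge0$. Given $w>0$, choose $s_x\in[0,1)$ with
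$s_x/(1-s_x^2)=\alpha_xw$, and put $K_x=1+s_x\epsilon_x\in\CC$. Then
\[
1-K_x^{-1}=\alpha_xw\,\epsilon_x
-\tfrac12\Bigl(\sqrt{1+4\alpha_x^2w^2}-1\Bigr).
\]
Apply Lemma~\ref{lem:witness} in $\CC$ to $K_1$, $K_2$ and
$K_3=(\lambda p+\delta)/(1+\delta)$. Compress by $p$ and let
$\delta\downarrow0$. By concavity of the square root, we obtain in $\CC_p$
\[
w(\alpha_1A+\alpha_2B)\le\sqrt{1+2w^2}-(1-1/\lambda).
\]
Divide by $w$. The infimum of the resulting bound over $w>0$ is
$\sqrt2\sqrt{1-(1-1/\lambda)^2}=\sqrt{4\lambda-2}/\lambda$.
\end{proof}

\begin{remark}
We have $t_*(2,2,1)=1$ and $\tau(2,2,1)=1/\sqrt2$. So the asymptotic relation
in Theorem~\ref{thm:main}\eqref{item2} cannot be replaced by an equality.
\end{remark}

\section{Selected sums of arbitrary projective measurements}\label{sec:laguerre}
For projective measurements $P^1,\dots,P^g$, the linear witness of \cite{DSFB}
is governed by the largest norm of a \emph{selected sum} $\sum_xP^x_{a_x}$. Put
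\[
L_j(s):=\Bigl(1-\frac1k\frac{d}{ds}\Bigr)^js^k ,
\]
which is a rescaled Laguerre polynomial up to a power of $s$. Let
$\Lambda_{g,k}$ be the largest zero of $L_g$.

Designolle and Farkas \cite[Section~V]{DF} showed that some selected sum has
norm at least $\Lambda_{g,k}$ when all projections have rank one, a case of the
method of mixed characteristic polynomials \cite{MSS}. For arbitrary ranks they
proved this when $g\le3$ or $k=2$, and left the general case open. We settle it
by compressing resolvents to corners, in a recursion similar to the barrier
argument of \cite{MSS}.

\begin{theorem}\label{thm:laguerre}
Let $P^1,\dots,P^g$ be projective measurements with $k$ outcomes on $\C^d$,
with projections of arbitrary ranks. Then
\[
\max_{a\in\Z_k^g}\Bigl\|\sum_{x=1}^gP^x_{a_x}\Bigr\|\ge\Lambda_{g,k}.
\]
\end{theorem}
\begin{proof}
Let $s$ be larger than the left side. It suffices to show that $L_g(s)>0$. Let
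$\tr$ be the normalized trace. For $A\subseteq\{1,\dots,g\}$ put
\[
R_A=\Bigl(s-\sum_{x\in A}P^x_{a_x}\Bigr)^{-1},\qquad
\gamma_A=\E\tr R_A,\qquad\gamma_j=\min_{|A|=j}\gamma_A .
\]
The function $\psi(y)=y/(1-y)$ is convex and increasing on $[0,1)$.

Let $x\in A$, $P=P^x_{a_x}$ and $R'=R_{A\setminus\{x\}}$. The matrix
$R_A^{-1}=(R')^{-1}-P$ is positive definite, so $\|PR'P\|<1$. The resolvent
identity then gives $PR_AP=\psi(PR'P)$.

The matrix $R'$ does not depend on $a_x$. The block diagonal matrix
$D=\sum_bP^x_bR'P^x_b$ has norm less than one and the same trace as $R'$. Thus
$\tr R'<1$, and Jensen's inequality gives
\[
\sum_{a_x\in\Z_k}\tr\bigl(P^x_{a_x}R_A\bigr)=\tr\psi(D)\ge\psi(\tr R').
\]
Average over the other outcomes, apply Jensen's inequality again, and use
$sR_A=I+\sum_{x\in A}P^x_{a_x}R_A$. We obtain $\gamma_0=1/s$ and
\begin{equation}\label{eq:recursion}
\gamma_{j-1}<1,\qquad s\gamma_j\ge1+\frac jk\,\psi(\gamma_{j-1}),
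\qquad1\le j\le g .
\end{equation}

The polynomials satisfy the same recursion with equality. Indeed,
$L_j=L_{j-1}-L_{j-1}'/k$, and commuting $s\frac{d}{ds}$ with
$(1-\frac1k\frac d{ds})^j$ gives $sL_j'=kL_j+\frac jkL_{j-1}'$. Put
$u_j=L_j'(s)/(kL_j(s))$ whenever $L_j(s)\ne0$. Then $u_0=1/s$ and
\[
L_j(s)=L_{j-1}(s)(1-u_{j-1}),\qquad su_j=1+\frac jk\,\psi(u_{j-1}).
\]

Suppose that $L_{j-1}(s)>0$ and $0<u_{j-1}\le\gamma_{j-1}$, as is true for
$j=1$. By \eqref{eq:recursion} we have $u_{j-1}<1$. Hence $L_j(s)>0$ and
$0<u_j\le\gamma_j$. By induction, $L_g(s)>0$.
\end{proof}

\begin{remark}
For Haar random projective measurements, Lemma~\ref{lem:z}(b),(c) bounds the
limiting norm of every selected sum by $(1+\sqrt{g/k})^2$. By the classical
asymptotics of Laguerre zeros, this is $(1+o(1))\Lambda_{g,k}$ as
$\min\{g,k\}\to\infty$. So Theorem~\ref{thm:laguerre} is asymptotically
attained by random measurements. The conjecture in \cite{DF} on the
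sum-of-squares hierarchy would imply more, namely that $\Lambda_{g,k}/g$ bounds
the generalised incompatibility robustness of all measurements from below. We
do not prove that statement.
\end{remark}

\end{document}
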